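\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage[hmargin=2.6cm,vmargin=2.6cm]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\real}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}

\begin{document}
\title{Generic Determinacy of Cheap Talk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when a finite Bayesian game preceded by cheap talk has finitely many equilibrium outcomes for generic payoffs. Park (1997) proved this for one sender and one uninformed receiver. We prove it whenever a single player speaks in public, for any full-support prior and any number of players, all of whom may be privately informed and may act. After duplicate messages are removed, all equilibria are generically regular, so every outcome is purifiable and survives weak additional private information. No other protocol is determinate: a private message or a second speaker can produce a continuum of outcomes on an open set of payoffs. Finally, Park's theorem can fail when the receiver observes an arbitrarily weak signal that does not enter payoffs.
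\end{abstract}

\section{Introduction}

A basic fact about finite games is that their predictions are typically determinate. For generic payoffs, a normal-form game has finitely many equilibria \citep{harsanyi-odd}, and an extensive-form game has finitely many equilibrium outcomes \citep{kreps-wilson,govindan-wilson}. Local comparative statics rest on this fact. So does the use of refinements that select connected sets of equilibria, since finiteness guarantees that such a set has a single outcome.

These theorems do not apply to cheap talk \citep{crawford-sobel}. They perturb the payoff at each terminal node separately, and such a perturbation makes messages costly. The relevant question is whether finiteness holds for generic payoffs over \emph{types and actions}. \citet{park} gave a positive answer for sender-receiver games, in which one player has all the information and the other takes the only action. For arbitrary games with identified terminal nodes the answer is negative \citep{govindan-mclennan,klm}. Most models of communication lie between these two results: they have an informed receiver, several receivers, a speaker who also acts, or a reply from the listener. To our knowledge, the question has remained open for these models. In this paper we determine exactly which finite protocols of direct communication guarantee generic finiteness.

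Our first result, Theorem~\ref{th:finite}, concerns \emph{public monologues}, in which one player addresses everybody before an arbitrary finite Bayesian game is played. For every full-support prior and generic payoffs, there are finitely many equilibrium outcomes. Moreover, once duplicate messages are merged, every equilibrium is regular. Theorem~\ref{th:robust} deduces that every outcome survives small amounts of additional private information, and that the purification theorem of \citet{harsanyi-pur} holds for these games with perturbations that keep talk cheap.

Theorem~\ref{th:protocol} gives the converse. If a protocol contains a message that some player does not hear, or lets two different players speak, then in some Bayesian game it produces a continuum of outcomes for an open set of payoffs. This is so even if there are only two players and they speak in turn.

Lastly, Theorem~\ref{th:weak} returns to Park's setting and gives the receiver a signal about the state that does not itself enter payoffs. With two actions, generic finiteness survives under every finite information structure. With three actions, it can be destroyed by an arbitrarily weak signal.

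\subsection{Illustrative Examples}

We begin with a game in which determinacy fails.

\begin{example}\label{ex:private}
A sender (she) has five types. Two uninformed receivers choose $a_1,a_2\in\{\sa,\sbb,\scc\}$. The sender sends a message in $\{1,2,3,4\}$, which only the first receiver hears. In the table, a triple lists the payoffs from $a_1=\sa,\sbb,\scc$.
\begin{center}
\begin{tabular}{ccccc}
\toprule
type & prior & sender & first receiver & second receiver\\
\midrule
0 & $1/2$ & $\one\{a_1=a_2\}$ & $(0,0,1)$ & $\one\{a_1=a_2\}$\\
1 & $1/8$ & $(1,0,0)$ & $(2,0,0)$ & $0$\\
2 & $1/8$ & $(0,1,0)$ & $(0,2,0)$ & $0$\\
3 & $1/8$ & $(0,-1,1)$ & $(1,0,0)$ & $0$\\
4 & $1/8$ & $(-1,0,1)$ & $(0,1,0)$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
\end{example}

Fix $r\in(5/9,7/9)$ and let $r'=4/3-r$. The second receiver mixes uniformly. The first receiver answers the four messages with
\[
(1,0,0),\qquad (0,1,0),\qquad (1-r,0,r),\qquad (0,1-r',r').
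\]
Each type $m\geq1$ strictly prefers message $m$, and sends it. Type 0 is indifferent, and sends message $m$ with probability $x_m/4$, where $x=(\frac13+r,\frac13+r',1,1)$. The first receiver's responses are then optimal. Conditional on type 0 his action is uniform, so the second receiver is indifferent. We obtain an equilibrium for every $r$, and type 3 earns $r$ in it.

This continuum survives every small change in the payoffs. The profile has seven mixing probabilities: three for type 0 and two for each receiver. There are also seven indifference conditions. However, the three conditions of type 0 follow from just two, namely that she is indifferent among the first receiver's three actions. One equation is redundant whatever the payoffs are.

\begin{example}\label{ex:public}
Take the game of Example~\ref{ex:private}, and let both receivers hear the message.
\end{example}

The equilibria above disappear, since after message 1 the second receiver would now play $\sa$. One might still expect some other redundancy in a large enough game, because the same payoffs enter the indifference conditions of many messages. Theorem~\ref{th:finite} shows that this generically does not happen. In particular, almost all payoffs near those of Example~\ref{ex:public} yield finitely many outcomes.

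\subsection{Related Literature}

The closest paper is \citet{park}. He shows that a generic sender-receiver game has finitely many reduced equilibria, and that these need no more messages than there are types. We take the notion of a reduced equilibrium from him. Theorem~\ref{th:finite} contains both conclusions as the case of one receiver, who has one type, and a sender who has one action. Our proof does not use his. Models covered by the extension include informed receivers \citep{seidmann,watson}, public communication with several audiences \citep{farrell-gibbons}, and one-sided pre-play announcements.

For general game forms, counterexamples to generic finiteness were given by \citet{govindan-mclennan} with three players and by \citet{klm} with two. \citet{lms} obtain positive results for small game forms, and \citet{mascolell} shows that with two players equilibrium \emph{payoffs} are generically finite. The case of simultaneous speakers in Theorem~\ref{th:protocol} is a direct embedding of the example of \citet{klm}. The cases of private messages and of alternating speakers need new constructions.

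A second literature studies the robustness of cheap talk when the sender's preferences are state-independent, as in \citet{lipnowski-ravid}, or nearly so. \citet{diehl-kuzmics}, \citet{steg} and \citet{barton} perturb the sender's payoffs. Barton notes that Harsanyi's theorem does not apply directly to cheap talk, and develops purification arguments near state-independence. \citet{ags} give the receiver an infinitesimally informative signal, and show that the sender-optimal equilibrium may be lost. Theorem~\ref{th:robust} covers their perturbation and shows that generic state-dependent payoffs are immune to it. The proof of Theorem~\ref{th:weak} uses their observation that the indifference conditions created by a signal keep their force however weak the signal is.

Our use of semi-algebraic geometry follows \citet{blume-zame} and \citet{govindan-wilson}. Lemma~\ref{lem:sard} is a standard consequence of Sard's theorem, and \citet{connelly} uses a similar argument in rigidity theory. With one receiver, the independence of the sender's indifference conditions is akin to results on generic projections \citep{mather} and on generic incidences of points and hyperplanes \citep{whiteley}. The passage from regularity to purification goes back to \citet{harsanyi-pur}; see also \citet{grr}.

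\section{Model}\label{sec:model}

The players are $N=\{0,1,\ldots,n\}$. Player $i$ has a finite type set $T_i$ and a finite action set $A_i$, either of which may be a singleton. Let $T=\prod_iT_i$ and $A=\prod_iA_i$. Types are drawn from a prior $p\in\Delta(T)$, which has full support unless we say otherwise. Payoffs are $u_i:T\times A\to\real$, and $\mathcal U$ denotes the Euclidean space of profiles $u=(u_i)_{i\in N}$. A statement holds for \emph{generic} payoffs if it holds outside a closed semi-algebraic subset of $\mathcal U$ of lower dimension. Such a subset is nowhere dense and has measure zero.

A \emph{protocol} is a finite sequence of rounds, each consisting of finitely many simultaneous transmissions. A transmission specifies a speaker $i$ and a nonempty audience in $N\setminus\{i\}$. It is \emph{public} if the audience is all of $N\setminus\{i\}$. Given a finite message set for each transmission, the players learn their types, talk according to the protocol, and then choose their actions simultaneously. An equilibrium is a Nash equilibrium of this game, and its \emph{outcome} is the induced distribution on $T\times A$.

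A protocol is \emph{determinate} if, for all finite type, action and message sets and every full-support prior, the set of equilibrium outcomes is finite for generic payoffs. It is a \emph{public monologue} if all its transmissions are public and have the same speaker.

The remaining notation concerns public monologues. We call the speaker the sender, label her 0, and call the other players receivers. She learns nothing between transmissions, so we may assume that she sends one message from a finite set $M$. A strategy profile is a list $\sigma=(\sigma_{m,i})_{m\in M,i\in N}$ of vectors $\sigma_{m,i}\in\real^{T_i\times A_i}$, where
\[
\sigma_{m,0}(t_0,a_0)=\Pr(m,a_0\mid t_0),\qquad \sigma_{m,i}(t_i,a_i)=\Pr(a_i\mid t_i,m)\quad(i\geq1).
\]
Define multilinear forms
\[
g_i(\xi_0,\ldots,\xi_n)=\sum_{t,a}p(t)u_i(t,a)\prod_{l\in N}\xi_l(t_l,a_l).
\]
Player $i$'s expected payoff is $\sum_mg_i(\sigma_{m,0},\ldots,\sigma_{m,n})$. As usual, $g_i(\xi_i,\sigma_{m,-i})$ has $\xi_i$ in slot $i$ and $\sigma_{m,l}$ in every other slot $l$.

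It is convenient to split the players into \emph{agents}. Each sender type $t_0$ is an agent, whose choices are the pairs $(m,a_0)$. Each triple $(i,t_i,m)$ with $i\geq1$ is an agent, whose choices are the actions $a_i$. Every coordinate of $\sigma$ is thus a choice of exactly one agent. Let $P(\sigma)$ be the vector with coordinates
\[
P_{m,i}(\sigma)(t_i,a_i)=g_i(e_{t_i,a_i},\sigma_{m,-i}),
\]
where $e_{t_i,a_i}$ is a unit vector. Then $\sigma$ is an equilibrium if and only if every agent uses only \emph{best replies}, that is, choices that maximize $P(\sigma)$ among that agent's choices.

An equilibrium is \emph{reduced} if every message is sent with positive probability and distinct messages $m$ have distinct responses $\sigma_{m,-0}$. Any equilibrium can be reduced without changing its outcome: delete the unused messages, and merge messages with the same response by adding their vectors $\sigma_{m,0}$. The receivers' incentives are preserved because they are linear in $\sigma_{m,0}$.

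Let $H$ be the space of vectors that vanish outside the support of $\sigma$ and sum to zero over each agent's choices. The equilibrium $\sigma$ is \emph{regular} if every best reply is used and the bilinear form $(\theta,h)\mapsto\theta\cdot DP(\sigma)h$ is nondegenerate on $H\times H$. The second condition says that the indifference equations have a nonsingular Jacobian.

\section{Results}

We first treat public monologues. The subsections then take up robustness, other protocols, and payoff-irrelevant signals. All proofs are in the Appendix.

\begin{theorem}\label{th:finite}
Fix the type sets, the action sets and a full-support prior. For generic payoffs, every reduced equilibrium of a public monologue, with any finite message set, is regular and has at most $|T_0|$ messages. Up to renaming messages there are finitely many reduced equilibria, and hence finitely many equilibrium outcomes.
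\end{theorem}

The idea of the proof is as follows. Call a weighting of the indifference equations a \emph{redundancy} if it makes their gradients sum to zero. At generic payoffs the equations remain solvable, to first order, in every direction in which payoffs can move. A redundancy must therefore also cancel the effect of every payoff change. In a normal-form game each equation can be moved separately, so all the weights are zero. Under cheap talk a payoff change moves the equations of many messages together, and we learn only that certain sums over messages vanish.

These sums are nevertheless enough. They imply that a redundancy remains a redundancy when the weights attached to each message $m$ are multiplied by $\sigma_{m,i}(t_i,a_i)$, the probability of a given response to $m$. Repeating this, we may multiply by any polynomial in the responses. In a reduced equilibrium, some polynomial equals one at a given message and zero at all the others. So it suffices to consider redundancies attached to a single message, and for these the normal-form argument applies.

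\subsection{Robustness and Purification}

In a \emph{$\delta$-perturbation} of a public monologue, each player $i$ privately observes, before the talk, an additional signal $z_i$ in an arbitrary probability space $(Z_i,\mu_i)$. Given $t$, the signals are independent and have densities $f_i(\cdot\mid t)$ with respect to $\mu_i$. Payoffs are measurable functions $\tilde u_i(t,a,z_i)$, so messages remain costless. We require
\[
|f_i(z_i\mid t)-1|\leq\delta\qquad\text{and}\qquad|\tilde u_i(t,a,z_i)-u_i(t,a)|\leq\delta .
\]
The case $\tilde u=u$ includes the weak signals of \citet{ags}. A \emph{Harsanyi perturbation} is one with $f_i\equiv1$ and $\tilde u_i(t,a,z_i)=u_i(t,a)+\delta z_i(t,a)$, where $\mu_i$ is absolutely continuous on $[-1,1]^{T\times A}$.

\begin{theorem}\label{th:robust}
Let $\sigma^*$ be a regular reduced equilibrium and let $\eps>0$. For all sufficiently small $\delta>0$, every $\delta$-perturbation has an equilibrium whose outcome is within $\eps$ of that of $\sigma^*$. In a Harsanyi perturbation this equilibrium is almost surely pure.
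\end{theorem}

By Theorem~\ref{th:finite}, for generic payoffs these conclusions apply to every equilibrium outcome.

\subsection{Characterization of Determinate Protocols}

\begin{theorem}\label{th:protocol}
A protocol is determinate if and only if it is a public monologue. For every other protocol there are finite type, action and message sets, a full-support prior, and a nonempty open set of payoffs, each of which has a continuum of equilibrium outcomes.
\end{theorem}

Players can always babble and ignore a transmission, so three cases suffice. Example~\ref{ex:private} handles a message that is not public. Two simultaneous speakers can play any two-player game form, by coordinating afterwards on the outcome that it prescribes. The main case is that of two speakers who take turns.

Here we arrange four messages in a $2\times2$ table. For each row and each column there are types who mix between its two messages, and their indifference forces a certain response probability at message $ij$ to be proportional to $1/(\lambda_i\mu_j)$. The numbers $\lambda_i$ and $\mu_j$ are ratios of the first speaker's payoffs. Going around the table multiplies and divides by each of them once, so one equation is redundant. The listener's indifference conditions have the same structure, and they leave the first speaker free to shift probability around the table. The direction of this shift depends on the listener's payoff ratios. It changes the outcome unless these ratios happen to match the speaker's.

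The construction requires each of the mixing types to be unaffected by certain responses. A second round of talk achieves this, because a type can disregard part of the reply. Zeros in the prior achieve it as well, so the full-support assumption in Theorem~\ref{th:finite} cannot be dropped.

\begin{proposition}\label{prop:support}
There is a game with one sender, one privately informed receiver with two actions, and a prior without full support, in which a public monologue has a continuum of equilibrium outcomes for a nonempty open set of payoffs.
\end{proposition}

\subsection{Payoff-Irrelevant Signals}

Theorem~\ref{th:finite} lets payoffs depend on all types. In many applications the receiver's information matters only as evidence about the state. Suppose then that the sender observes a state $\omega$ in a finite set $\Omega$, drawn from a full-support prior, and takes no action. A single receiver observes her message and a signal from a finite set, drawn from $F_\omega$. Payoffs are functions on $\Omega\times A$, genericity refers to this smaller space, and an outcome is a distribution on $\Omega\times A$. The information structure $F$ is \emph{$\delta$-weak} if $F_\omega(s)\leq(1+\delta)F_{\omega'}(s)$ for all $s,\omega,\omega'$. Park's theorem is the case $\delta=0$.

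\begin{theorem}\label{th:weak}
\begin{enumerate}
\item[(i)] If the receiver has two actions, then for every information structure the set of equilibrium outcomes is finite for generic payoffs.
\item[(ii)] If the receiver has three actions, there are a state space, a prior and a nonempty open set $\mathcal O$ of payoffs with the following property. For every $\delta>0$ there is a $\delta$-weak information structure under which every payoff profile in $\mathcal O$ has a continuum of equilibrium outcomes.
\end{enumerate}
\end{theorem}

In the proof of (ii), five messages induce the same average action. Both players' comparisons are then decided entirely by terms proportional to the strength of the signal. The strength cancels, and what remains is the $2\times2$ construction described above. The continuum that we construct shrinks as the signal vanishes, but it is present at every small positive strength.

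\section{Conclusion}

We have shown that public monologues are exactly the determinate protocols, and that generically all their outcomes are robust and purifiable. Two questions remain. First, the information structures in Theorem~\ref{th:weak}(ii) are chosen with care. We do not know whether finiteness returns when the payoff-irrelevant signal is itself generic. Second, Theorem~\ref{th:protocol} ranges over all Bayesian games, and other protocols may be determinate on restricted classes, such as games with binary types.

\begin{thebibliography}{99}

\bibitem[Arieli et~al.(2023)]{ags} Arieli, I., R. Gradwohl and R. Smorodinsky (2023). Informationally robust cheap-talk. arXiv:2302.00281.

\bibitem[Barton(2024)]{barton} Barton, A. (2024). Robust communication between parties with nearly independent preferences. arXiv:2403.13983.

\bibitem[Blume and Zame(1994)]{blume-zame} Blume, L. and W. Zame (1994). The algebraic geometry of perfect and sequential equilibrium. \emph{Econometrica} 62, 783--794.

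\bibitem[Bochnak et~al.(1998)]{bcr} Bochnak, J., M. Coste and M.-F. Roy (1998). \emph{Real Algebraic Geometry}. Springer.

\bibitem[Connelly(2005)]{connelly} Connelly, R. (2005). Generic global rigidity. \emph{Discrete and Computational Geometry} 33, 549--563.

\bibitem[Crawford and Sobel(1982)]{crawford-sobel} Crawford, V. and J. Sobel (1982). Strategic information transmission. \emph{Econometrica} 50, 1431--1451.

\bibitem[Diehl and Kuzmics(2021)]{diehl-kuzmics} Diehl, C. and C. Kuzmics (2021). The (non-)robustness of influential cheap talk equilibria when the sender's preferences are state independent. \emph{International Journal of Game Theory} 50, 911--925.

\bibitem[Farrell and Gibbons(1989)]{farrell-gibbons} Farrell, J. and R. Gibbons (1989). Cheap talk with two audiences. \emph{American Economic Review} 79, 1214--1223.

\bibitem[Govindan and McLennan(2001)]{govindan-mclennan} Govindan, S. and A. McLennan (2001). On the generic finiteness of equilibrium outcome distributions in game forms. \emph{Econometrica} 69, 455--471.

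\bibitem[Govindan et~al.(2003)]{grr} Govindan, S., P. Reny and A. Robson (2003). A short proof of Harsanyi's purification theorem. \emph{Games and Economic Behavior} 45, 369--374.

\bibitem[Govindan and Wilson(2001)]{govindan-wilson} Govindan, S. and R. Wilson (2001). Direct proofs of generic finiteness of Nash equilibrium outcomes. \emph{Econometrica} 69, 765--769.

\bibitem[Harsanyi(1973a)]{harsanyi-pur} Harsanyi, J. (1973a). Games with randomly disturbed payoffs: A new rationale for mixed-strategy equilibrium points. \emph{International Journal of Game Theory} 2, 1--23.

\bibitem[Harsanyi(1973b)]{harsanyi-odd} Harsanyi, J. (1973b). Oddness of the number of equilibrium points: A new proof. \emph{International Journal of Game Theory} 2, 235--250.

\bibitem[Kreps and Wilson(1982)]{kreps-wilson} Kreps, D. and R. Wilson (1982). Sequential equilibria. \emph{Econometrica} 50, 863--894.

\bibitem[Kukushkin et~al.(2008)]{klm} Kukushkin, N., C. Litan and F. Marhuenda (2008). On the generic finiteness of equilibrium outcome distributions in bimatrix game forms. \emph{Journal of Economic Theory} 139, 392--395.

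\bibitem[Lipnowski and Ravid(2020)]{lipnowski-ravid} Lipnowski, E. and D. Ravid (2020). Cheap talk with transparent motives. \emph{Econometrica} 88, 1631--1660.

\bibitem[Litan et~al.(2015)]{lms} Litan, C., F. Marhuenda and P. Sudh\"olter (2015). Determinacy of equilibrium in outcome game forms. \emph{Journal of Mathematical Economics} 60, 28--32.

\bibitem[Mas-Colell(2010)]{mascolell} Mas-Colell, A. (2010). Generic finiteness of equilibrium payoffs for bimatrix games. \emph{Journal of Mathematical Economics} 46, 382--383.

\bibitem[Mather(1973)]{mather} Mather, J. (1973). Generic projections. \emph{Annals of Mathematics} 98, 226--245.

\bibitem[Park(1997)]{park} Park, I.-U. (1997). Generic finiteness of equilibrium outcome distributions for sender-receiver cheap-talk games. \emph{Journal of Economic Theory} 76, 431--448.

\bibitem[Seidmann(1990)]{seidmann} Seidmann, D. (1990). Effective cheap talk with conflicting interests. \emph{Journal of Economic Theory} 50, 445--458.

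\bibitem[Steg et~al.(2023)]{steg} Steg, J.-H., E. Garashli, M. Greinecker and C. Kuzmics (2023). Robust equilibria in cheap-talk games with fairly transparent motives. arXiv:2309.04193.

\bibitem[Watson(1996)]{watson} Watson, J. (1996). Information transmission when the informed party is confused. \emph{Games and Economic Behavior} 12, 143--161.

\bibitem[Whiteley(1989)]{whiteley} Whiteley, W. (1989). A matroid on hypergraphs, with applications in scene analysis and geometry. \emph{Discrete and Computational Geometry} 4, 75--95.

\end{thebibliography}

\newpage
\appendix
\begin{center}
{\Large\textbf{Appendix}}
\end{center}

\section{Proofs}

\subsection{Lemmas}\label{app:lemmas}

The first lemma supplies the generic set in Theorem~\ref{th:finite}.

\begin{lemma}\label{lem:sard}
Let $X$ be a finite-dimensional real affine space and let $\Psi:X\times\mathcal U\to\real^k$ be polynomial. For generic $u$, at every $\sigma$ with $\Psi(\sigma,u)=0$, the image of $D_u\Psi(\sigma,u)$ is contained in the image of $D_\sigma\Psi(\sigma,u)$.
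\end{lemma}

\begin{proof}
The zero set of $\Psi$ is a finite union of smooth semi-algebraic manifolds. For each of them, the critical values of the projection to $\mathcal U$ form a semi-algebraic set of lower dimension, and so does the closure of this set \citep[Proposition 2.9.10, Theorem 9.6.2 and Proposition 2.8.2]{bcr}. Let $u$ lie outside these closures, and let $\Psi(\sigma,u)=0$. On the manifold containing $(\sigma,u)$ the projection is a submersion at that point. Every $\dot u\in\mathcal U$ therefore lifts to a tangent vector $(h,\dot u)$, and $D_\sigma\Psi\,h+D_u\Psi\,\dot u=0$.
\end{proof}

We next set up the $2\times2$ construction. Let
\[
M=\{0,11,12,21,22\},\qquad S'=\{\alpha,\beta,\gamma\},\qquad S=S'\cup\{s_m:m\in M\}.
\]
There are eight \emph{core types} $t$, each with a set of messages $M(t)$ and a vector $W(t,\cdot)\in\real^S$. For $i,j\in\{1,2\}$:
\begin{center}
\begin{tabular}{ccrrr}
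\toprule
$t$ & $M(t)$ & $W(t,\alpha)$ & $W(t,\beta)$ & $W(t,\gamma)$\\
\midrule
$\sR_i$ & $\{0,i1,i2\}$ & $1$ & $-1$ & $0$\\
$\sC_j$ & $\{0,1j,2j\}$ & $-1$ & $0$ & $1$\\
$\sB_j$ & $\{1j,2j\}$ & $0$ & $1$ & $0$\\
$\sD_1$ & $\{11,12\}$ & $0$ & $0$ & $-1$\\
$\sD_2$ & $\{0,21,22\}$ & $0$ & $0$ & $-1$\\
\bottomrule
\end{tabular}
\end{center}
Let $W(t,s_m)=-1$ for $m\notin M(t)$ and $W(t,s_m)=0$ for $m\in M(t)$, with the single exception $W(\sD_2,s_0)=-\frac12$. A pair $(t,s)$ is \emph{null} if $t$ is a core type and $W(t,s)=0$. An array $U$ is \emph{admissible} if it vanishes at all null pairs. For $U$ near $W$, put
\[
\chi(U)=\frac{U(\sC_1,\alpha)\,U(\sC_2,\gamma)}{U(\sC_1,\gamma)\,U(\sC_2,\alpha)} .
\]

The base masses are $x^\circ_{tm}=\one\{m\in M(t)\}$. The base response is $y^\circ_m(s_{m'})=\one\{m=m'\}$, together with $y^\circ_0(s)=0$ and $y^\circ_{ij}(s)=\frac12$ for $s\in S'$. The sums $w_m(s)=\sum_{t\text{ core}}x^\circ_{tm}W(t,s)$ satisfy
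\begin{equation}\label{eq:w}
\begin{gathered}
w_{ij}(s)=0\quad\text{and}\quad w_0(s)\leq1\qquad(s\in S'),\\
-\tfrac12\leq w_m(s_m)\leq0,\qquad w_m(s_{m'})\leq0\quad(m'\neq m).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:core}
Let $0<\eta<\frac12$. Let $U$ and $V$ be admissible arrays on the core types, and let $\pi_t$ ($t$ core) and $b_{ij}(s)$ ($s\in S'$) be numbers. Suppose that $U$, $V$, $\pi_t$ and $b_{ij}(s)$ are sufficiently close to $W$, $W$, $|M(t)|$ and $0$, respectively, and that $\chi(U)\neq\chi(V)$. Then there are a response $y$ within $\eta$ of $y^\circ$, and a line segment of masses $x$ within $\eta$ of $x^\circ$, with the following properties.
\begin{enumerate}
\item[(a)] The response $y$ differs from $y^\circ$ only in the entries $y_{ij}(s)$ with $s\in S'$. For each core type $t$, the maximizers of $m\mapsto\sum_sU(t,s)y_m(s)$ are exactly $M(t)$.
\item[(b)] On the segment, $x_{tm}=0$ for $m\notin M(t)$, $\sum_mx_{tm}=\pi_t$, and
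\begin{equation}\label{eq:rec}
\sum_{t\text{ core}}x_{t,ij}V(t,s)+b_{ij}(s)=0\qquad(i,j\in\{1,2\},\ s\in S').
\end{equation}
\item[(c)] The quantity $\Lambda(x)=\sum_mx_{\sR_1,m}\,y_m(\alpha)$ is not constant on the segment.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put
\[
\lambda_i=-\frac{U(\sR_i,\alpha)}{U(\sR_i,\beta)},\qquad
\mu_j=-\frac{U(\sC_j,\alpha)}{U(\sC_j,\gamma)},\qquad
\kappa=\frac{U(\sD_2,s_0)}{U(\sD_2,\gamma)} .
\]
These are close to $1$, $1$ and $\frac12$. Define
\[
y_{ij}(\alpha)=\frac{\kappa\lambda_2}{\lambda_i\mu_j},\qquad
y_{ij}(\beta)=\frac{\kappa\lambda_2}{\mu_j},\qquad
y_{ij}(\gamma)=\frac{\kappa\lambda_2}{\lambda_i}.
\]
Since $y_{ij}(\beta)=\lambda_iy_{ij}(\alpha)$ and $y_{ij}(\gamma)=\mu_jy_{ij}(\alpha)$, types $\sR_i$ and $\sC_j$ get $0$ from each of their messages. Type $\sB_j$ is indifferent between hers because $y_{1j}(\beta)=y_{2j}(\beta)$, type $\sD_1$ because $y_{11}(\gamma)=y_{12}(\gamma)$, and type $\sD_2$ because $y_{21}(\gamma)=y_{22}(\gamma)=\kappa$. At $(W,y^\circ)$, every message outside $M(t)$ is worse for $t$ by at least $\frac12$. It therefore remains strictly worse nearby.

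(b) Let $z_{ij}=x_{\sR_i,ij}$. Message $ij$ is sent by $\sR_i,\sC_j,\sB_j,\sD_i$, so \eqref{eq:rec} reads
\begin{align*}
z_{ij}V(\sR_i,\alpha)+x_{\sC_j,ij}V(\sC_j,\alpha)+b_{ij}(\alpha)&=0,\\
z_{ij}V(\sR_i,\beta)+x_{\sB_j,ij}V(\sB_j,\beta)+b_{ij}(\beta)&=0,\\
x_{\sC_j,ij}V(\sC_j,\gamma)+x_{\sD_i,ij}V(\sD_i,\gamma)+b_{ij}(\gamma)&=0.
\end{align*}
These equations give the other three masses on $ij$ as affine functions of $z_{ij}$, with slopes close to $1$. Take $z_{11}$ as a free parameter. The total mass of $\sB_1$ determines $z_{21}$, that of $\sD_1$ determines $z_{12}$, and then that of $\sB_2$ determines $z_{22}$. The other five types put their remaining mass on message $0$. The resulting $x$ is affine in $z_{11}$ and jointly continuous in $z_{11}$ and the data. It equals $x^\circ$ at the base data and $z_{11}=1$. Let $z_{11}$ range over a small interval around $1$.

(c) Put $\mu'_j=-V(\sC_j,\alpha)/V(\sC_j,\gamma)$. By the first and third equations, the slope of $x_{\sD_1,1j}$ in $z_{1j}$ is $-V(\sR_1,\alpha)/(\mu'_jV(\sD_1,\gamma))$. The total mass of $\sD_1$ is fixed, so $z_{11}/\mu'_1+z_{12}/\mu'_2$ is constant on the segment. On the other hand,
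\[
\Lambda(x)=\frac{\kappa\lambda_2}{\lambda_1}\Big(\frac{z_{11}}{\mu_1}+\frac{z_{12}}{\mu_2}\Big).
\]
This is constant only if $\mu_1/\mu_2=\mu'_1/\mu'_2$, that is, only if $\chi(U)=\chi(V)$.
\end{proof}

Now add, for each $m\in M$, an \emph{anchor type} $\hat m$ with $M(\hat m)=\{m\}$. Let $W(\hat m,s_m)=1$ and $W(\hat m,s_{m'})=-4$ for $m'\neq m$. For $s\in S'$, let $W(\hat m,s)=-2$ if $m=0$, and $W(\hat m,s)=0$ otherwise. Extend $x^\circ$ by the same formula as before.

\begin{corollary}\label{cor:core}
Let $0<\eta<\frac12$, and let $U,V$ be admissible arrays on the thirteen types, sufficiently close to $W$, with $\chi(U)\neq\chi(V)$. There are a response $y$ and a segment of masses $x\geq0$, within $\eta$ of $y^\circ$ and $x^\circ$, such that $\Lambda$ is not constant on the segment and:
\begin{enumerate}
\item[(a)] $\sum_mx_{tm}=|M(t)|$, and $x_{tm}>0$ only if $m$ maximizes $\sum_sU(t,s)y_m(s)$;
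\item[(b)] $y_m(s)=1$ if $\sum_tx_{tm}V(t,s)>0$, and $y_m(s)=0$ if $\sum_tx_{tm}V(t,s)<0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Give $\hat m$ mass $1$ on $m$. Apply Lemma~\ref{lem:core}, with a smaller $\eta$ if necessary, to $\pi_t=|M(t)|$ and $b_m(s)=V(\hat m,s)$ for $m\neq0$. At the base data, $\hat m$ gets $1$ from $m$ and at most $-4$ from any other message. This gives (a). For $m\neq0$ and $s\in S'$, the sum in (b) vanishes by \eqref{eq:rec}. By \eqref{eq:w}, its value at the base data is at least $\frac12$ when $s=s_m$, and at most $-1$ in all remaining cases. These signs persist nearby.
\end{proof}

\subsection{Proof of Theorem~\ref{th:finite}}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:finite}}]
In Steps 1--4 we fix a finite message set $M$ and prove regularity.

\medskip\noindent\emph{Step 1: the generic set.}
A \emph{pattern} assigns to each agent $j$ two nonempty sets of choices $Q_j\subseteq\hat Q_j$. Given a pattern, let $X$ be the affine space of vectors that are supported on the sets $Q_j$ and sum to one for each agent. Let $H$ and $\hat H$ be the spaces of vectors that sum to zero for each agent and are supported on the sets $Q_j$ and $\hat Q_j$, respectively. Thus $H$ is the direction space of $X$, and $H\subseteq\hat H$. Let $\Psi(\sigma,u)$ be the orthogonal projection of $P(\sigma)$ onto $\hat H$. It is polynomial in $\sigma$ and linear in $u$. There are finitely many patterns, so for generic $u$ the conclusion of Lemma~\ref{lem:sard} holds for all of them.

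Fix such a $u$ and a reduced equilibrium $\sigma$. Take the pattern in which $Q_j$ is agent $j$'s support and $\hat Q_j$ is the set of that agent's best replies. Then $\Psi(\sigma,u)=0$. Define the space of redundancies
\[
\mathcal R=\{\theta\in\hat H:\ \theta\cdot DP(\sigma)h=0\text{ for all }h\in H\}.
\]
It suffices to show that $\mathcal R=\{0\}$. Indeed, this gives $\dim\hat H\leq\dim H$, hence $\hat Q_j=Q_j$ for all $j$, and it then gives nondegeneracy on $H\times H$.

\medskip\noindent\emph{Step 2: redundancies cancel payoff changes.}
By multilinearity,
\begin{equation}\label{eq:pair}
\theta\cdot P(\sigma)=\sum_{m\in M}\sum_{i\in N}g_i(\theta_{m,i},\sigma_{m,-i}).
\end{equation}
Let $\theta\in\mathcal R$. It is orthogonal to the image of $D_\sigma\Psi$, and hence to the image of $D_u\Psi$. So the coefficient of every $u_i(t,a)$ in \eqref{eq:pair} is zero. Dividing by $p(t)>0$, we get
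\begin{equation}\label{eq:star}
\sum_{m\in M}\theta_{m,i}(t_i,a_i)\prod_{l\neq i}\sigma_{m,l}(t_l,a_l)=0\qquad\text{for all }i\in N,\ t\in T,\ a\in A.
\end{equation}

\medskip\noindent\emph{Step 3: the gradients cancel message by message.}
Write $\theta_m=(\theta_{m,i})_{i\in N}$, and similarly $\sigma_m$ and $h_m$. Let $L_m(\theta_m)$ be the gradient of $\sum_ig_i(\theta_{m,i},\sigma_{m,-i})$ with respect to $\sigma_m$. It is linear in $\theta_m$, and
\[
\theta\cdot DP(\sigma)h=\sum_mL_m(\theta_m)\cdot h_m .
\]
We claim that every $\theta\in\mathcal R$ satisfies
\begin{equation}\label{eq:local}
L_m(\theta_m)\cdot h_m=0\qquad\text{for every }m\in M\text{ and }h\in H.
\end{equation}
The vector that agrees with $h$ on the receivers' coordinates at $m$, and is zero elsewhere, lies in $H$. So the receivers' coordinates contribute zero to $L_m(\theta_m)\cdot h_m$.

The sender's coordinate $(t_0,a_0)$ of $L_m(\theta_m)$ is
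\[
\ell_m(t_0,a_0)=\sum_{i\geq1}\ \sum_{t_{-0},a_{-0}}p(t)u_i(t,a)\,\theta_{m,i}(t_i,a_i)\prod_{l\neq0,i}\sigma_{m,l}(t_l,a_l).
\]
Moving probability between two choices in the support of $t_0$ is a direction in $H$. Hence $\ell_m(t_0,a_0)$ takes a common value $\zeta(t_0)$ on all $(m,a_0)$ in that support. Averaging over the support gives
\[
\zeta(t_0)=\sum_{a_0}\sum_m\sigma_{m,0}(t_0,a_0)\,\ell_m(t_0,a_0)=0,
\]
where the inner sum vanishes by \eqref{eq:star} for $i\geq1$. So the sender's coordinates contribute zero as well, and \eqref{eq:local} follows. Conversely, every $\theta\in\hat H$ that satisfies \eqref{eq:local} lies in $\mathcal R$.

\medskip\noindent\emph{Step 4: multiplying redundancies.}
For $c\in\real^M$ write $c\theta=(c_m\theta_m)_{m\in M}$, and let
\[
\mathcal A=\{c\in\real^M:\ c\theta\in\mathcal R\text{ for all }\theta\in\mathcal R\}.
\]
This is a linear space that contains the constants and is closed under pointwise products.

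For any $c$ and any $\theta\in\mathcal R$, the vector $c\theta$ satisfies \eqref{eq:local}, is supported on the sets $\hat Q_j$, and sums to zero for each agent of a receiver. It therefore lies in $\mathcal R$ as soon as it sums to zero for each sender type:
\begin{equation}\label{eq:couple}
\sum_{a_0}\sum_mc_m\theta_{m,0}(t_0,a_0)=0\qquad\text{for all }t_0.
\end{equation}
Fix a receiver $k$ and a pair $(t_k,a_k)$. Take \eqref{eq:star} with $i=0$, and sum it over the actions of the receivers other than $k$. This gives
\[
\sum_m\sigma_{m,k}(t_k,a_k)\,\theta_{m,0}(t_0,a_0)=0\qquad\text{for all }t_0,a_0.
\]
So $c_m=\sigma_{m,k}(t_k,a_k)$ satisfies \eqref{eq:couple} for every $\theta\in\mathcal R$, and belongs to $\mathcal A$.

Since $\sigma$ is reduced, these functions separate the points of $M$. Given $m$, for each $m'\neq m$ an affine transformation of one of them equals $1$ at $m$ and $0$ at $m'$. The product of these transformations is the indicator of $m$, which therefore lies in $\mathcal A$.

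Let $\theta\in\mathcal R$, multiply it by the indicator of $m$, and apply \eqref{eq:star} to the result. We obtain
\[
\theta_{m,i}(t_i,a_i)\prod_{l\neq i}\sigma_{m,l}(t_l,a_l)=0\qquad\text{for all }i,t,a.
\]
Every vector $\sigma_{m,l}$ is nonzero; for $l=0$ this is because $m$ is sent. Hence $\theta_{m,i}=0$ for all $m$ and $i$. Thus $\mathcal R=\{0\}$, and $\sigma$ is regular.

\medskip\noindent\emph{Step 5: the number of messages.}
Now let $u$ be generic for all message sets of size at most $|T_0|+1$. Let $\sigma$ be a reduced equilibrium with an arbitrary finite message set $M$. Define $\nu_m\in\real^{T_0}$ by $\nu_m(t_0)=\sum_{a_0}\sigma_{m,0}(t_0,a_0)$, and consider the polytope
\[
\Pi=\Big\{c\in\real_+^M:\ \sum_mc_m\nu_m=(1,\ldots,1)\Big\}.
\]
It is bounded because each $\nu_m$ is nonnegative and nonzero, and it contains the strictly positive point $c\equiv1$. For $c\in\Pi$, replace each $\sigma_{m,0}$ by $c_m\sigma_{m,0}$ and delete the messages with $c_m=0$. This leaves the remaining $P_{m,0}$ unchanged and multiplies $P_{m,i}$ by $c_m$ for $i\geq1$. So the result is a reduced equilibrium $\sigma^c$.

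Suppose that the $\nu_m$ are linearly dependent. Then $\Pi$ has positive dimension, so it has an edge. The relative interior points of the edge have a common support $M'$, and the linear relations among $(\nu_m)_{m\in M'}$ form a one-dimensional space. Hence $|M'|\leq|T_0|+1$. These points give a segment of reduced equilibria with message set $M'$ and a common support. Along it $\theta\cdot P(\sigma^c)=0$ for all $\theta\in H$. Its direction $h\neq0$ therefore satisfies $\theta\cdot DP(\sigma^c)h=0$ for all $\theta\in H$, contradicting Step 4. So the $\nu_m$ are independent and $|M|\leq|T_0|$. In particular, Step 4 applies to $\sigma$.

Finally, fix a message set of size at most $|T_0|$ and a support. The reduced equilibria with this support form a semi-algebraic set. By regularity and the inverse function theorem it is discrete, and so it is finite.
\end{proof}

\subsection{Proof of Theorem~\ref{th:robust}}

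\begin{proof}[\textbf{Proof of Theorem~\ref{th:robust}}]
Let $Q_j$ be the support of agent $j$ in $\sigma^*$. Write $H=\prod_jH_j$, where $H_j$ consists of the vectors on $Q_j$ that sum to zero. For $\sigma\in\sigma^*+H$, let $\Psi(\sigma)$ be the orthogonal projection of $P(\sigma)$ onto $H$. By regularity, $\Psi$ has a continuous local inverse $\varphi$ with $\varphi(0)=\sigma^*$.

Let $\mathbb B\subset H$ be the product of the closed Euclidean balls of radius $r$ around $0$ in the spaces $H_j$. Choose $r>0$ and $\rho>0$ so small that $\varphi$ is defined on $\mathbb B$ and every $\sigma\in\varphi(\mathbb B)$ has the following properties. Its outcome is within $\eps/2$ of that of $\sigma^*$, and its messages have distinct responses. Each choice in $Q_j$ has probability at least $\rho$, and its coordinate of $P(\sigma)$ exceeds that of every choice of $j$ outside $Q_j$ by at least $\rho$.

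Fix a $\delta$-perturbation with $\delta\leq1$. For an agent $j$ of player $i$, let $\mathcal S_j$ be the set of measurable maps $b_j:Z_i\to\Delta(Q_j)$, with the weak topology of $L^2(\mu_i)$. It is convex and compact. For $b\in\mathcal S=\prod_j\mathcal S_j$, let $\bar\sigma_j(b)=\int b_j\,d\mu_i$. We index the coordinates of $b$ like those of $\sigma$. The payoff of a choice of player $i$ at signal $z$ is
\begin{multline*}
\tilde P_{m,i}(z,b)(t_i,a_i)\\
=\sum_{t_{-i},a_{-i}}p(t)f_i(z\mid t)\,\tilde u_i(t,a,z)\prod_{l\neq i}\int b_{m,l}(z_l)(t_l,a_l)\,f_l(z_l\mid t)\,d\mu_l(z_l).
\end{multline*}
The profile $b$ is an equilibrium if every $b_j(z)$ is almost surely supported on maximizers of $\tilde P_j(z,b)$. Put $E_j(z,b)=\tilde P_j(z,b)-P_j(\bar\sigma(b))$. Its entries are at most $K\delta$ in absolute value, where $K$ depends only on the unperturbed game. It depends on $b$ through finitely many integrals, so it is continuous in $b$, uniformly in $z$.

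Define a correspondence from $\mathbb B\times\mathcal S$ to itself as follows. It maps $(d,b)$ to the pairs $(d',b')$ in which $d'$ is the point of $\mathbb B$ nearest to $d+\varphi(d)-\bar\sigma(b)$, and each $b'_j$ maximizes
\[
\int b'_j(z)\cdot\big(d_j+E_j(z,b)\big)\,d\mu_i(z)
\]
over $\mathcal S_j$. This objective is jointly continuous and is linear in $b'_j$. By the maximum theorem and the Kakutani--Fan--Glicksberg theorem there is a fixed point $(d,b)$. At the fixed point, for each $j$,
\begin{equation}\label{eq:normal}
\varphi_j(d)-\bar\sigma_j(b)=\tau_jd_j,\qquad\text{where }\tau_j\geq0,\text{ and }\tau_j=0\text{ if }\|d_j\|<r.
\end{equation}

Suppose that $\|d_j\|=r$. The entries of $d_j$ sum to zero, so $\max d_j-\min d_j\geq r/\sqrt{|Q_j|}$. Therefore
\[
d_j\cdot\varphi_j(d)\leq\max d_j-\rho r/\sqrt{|Q_j|}.
\]
On the other hand, $b_j$ almost surely uses only choices at which $d_j$ is within $2K\delta$ of its maximum. So $d_j\cdot\bar\sigma_j(b)\geq\max d_j-2K\delta$. If $2K\delta<\rho r/\sqrt{|Q_j|}$, it follows that $d_j\cdot(\varphi_j(d)-\bar\sigma_j(b))<0$, contradicting \eqref{eq:normal}.

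For small $\delta$ we thus have $\bar\sigma(b)=\varphi(d)$. Hence $d_j$ and $P_j(\bar\sigma(b))$ differ by a constant on $Q_j$, and $b_j(z)$ almost surely maximizes $\tilde P_j(z,b)$ over $Q_j$. If also $2K\delta<\rho$, choices outside $Q_j$ are strictly worse. So $b$ is an equilibrium. Conditional on any $t$, each choice probability is within $\delta$ of its value under $\bar\sigma(b)$. The outcome is therefore within $\eps$ of that of $\sigma^*$ when $\delta$ is small.

Finally, consider a Harsanyi perturbation. Two choices of the same agent induce different measures on $T\times A$. For a receiver this holds because every message is sent. For the sender it holds because her choices differ either in her action or in the response to her message, and $p$ has full support. The payoff difference between the two choices is thus a nonconstant affine function of $z_i$. Ties have probability zero, so $b$ is almost surely pure.
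\end{proof}

\subsection{Proofs of Theorem~\ref{th:protocol} and Proposition~\ref{prop:support}}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:protocol}}]
A public monologue is determinate by Theorem~\ref{th:finite}. Any other protocol contains a transmission that is not public, or two public transmissions with different speakers. We use only these transmissions. In all others the speaker sends a uniformly random message, which is ignored. Players who are not mentioned have one type and one action.

\medskip\noindent\emph{Case 1: a transmission that is not public.}
Use Example~\ref{ex:private}. The speaker is the sender, a member of the audience is the first receiver, and a player who does not hear the message is the second receiver. Consider profiles of the form described after the example, with free parameters $r,r',x_1,x_3,x_4$ and a mixed action $q$ of the second receiver; here $x_2=4-x_1-x_3-x_4$. Impose six equations:
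\begin{itemize}
\item given $q$, type 0 is indifferent among the first receiver's three actions;
\item the first receiver is indifferent between $\sa$ and $\scc$ after message 3, and between $\sbb$ and $\scc$ after message 4;
\item the second receiver is indifferent among his three actions.
\end{itemize}
At the payoffs of the example these equations are, up to an invertible linear transformation,
\[
q(\sa)=q(\sbb)=\tfrac13,\qquad x_3=x_4=1,\qquad x_3r+x_4r'=\tfrac43,\qquad x_1+x_3(1-r)=\tfrac43 .
\]
They hold when $q$ is uniform, $x=(1,1,1,1)$ and $r=r'=\frac23$. There the Jacobian with respect to $(q(\sa),q(\sbb),x_3,x_4,r',x_1)$ is triangular with nonzero diagonal. By the implicit function theorem, the equations have a nearby solution for all nearby payoffs and all $r$ near $\frac23$.

At such a solution type 0 is indifferent among all four messages. The remaining incentive constraints are strict at the base point, so they persist. Each solution is therefore an equilibrium, and in it $\Pr(a_1=\scc\mid\text{type }3)=r$.

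\medskip\noindent\emph{Case 2: two public speakers in the same round.}
\citet{klm} exhibit finite sets $M_1,M_2,O$, a map $\phi:M_1\times M_2\to O$, and a nonempty open set of pairs of utility functions on $O$, such that for each pair the mixed Nash equilibria of the game form $\phi$ induce a continuum of distributions on $O$.

Give the two speakers one type each, message sets $M_1$ and $M_2$, and action set $O$. Consider payoffs whose restriction to the diagonal of $O\times O$ lies in that open set, and under which each speaker ranks every off-diagonal profile strictly below every diagonal profile. This set of payoffs is open and nonempty. After messages $(m_1,m_2)$, let both play $\phi(m_1,m_2)$. A different action is never profitable, so every Nash equilibrium of $\phi$ gives an equilibrium with the same distribution on $O$.

\medskip\noindent\emph{Case 3: two public speakers in different rounds.}
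Call the earlier speaker player 1 and the later one player 2. Player 1 has the thirteen types of Corollary~\ref{cor:core}, with probabilities proportional to $|M(t)|$, and the five messages in $M$. Player 2's type is independent of hers and uniform on the 24-element set $S\cup(S\times\{0,1\})$. His message set is $S\times\{0,1\}$. Only player 1 acts, and her action set is also $S\times\{0,1\}$. Define
\[
a(t,s,k)=\begin{cases}(s,0)&\text{if }(t,s)\text{ is null},\\(s,k)&\text{otherwise.}\end{cases}
\]
The base payoffs are
\begin{align*}
u_1(t,s,a)&=W(t,s)\,\one\{a=(s,1)\},\\
u_2(t,s,a)&=u_1(t,s,a)+10\cdot\one\{a\in\{s\}\times\{0,1\}\},\\
u_1(t,(s,k),a)&=10\cdot\one\{a=a(t,s,k)\},\\
u_2(t,(s,k),a)&=\one\{a=(s,k)\}.
\end{align*}
For arbitrary payoffs and $s\in S$, put
\begin{align*}
U(t,s)&=u_1(t,s,a(t,s,1))-u_1(t,s,a(t,s,0)),\\
V(t,s)&=u_2(t,s,a(t,s,1))-u_2(t,s,a(t,s,0)).
\end{align*}
These arrays are admissible for \emph{all} payoffs, and both equal $W$ at the base payoffs. The payoffs in a small neighborhood of the base payoffs with $\chi(U)\neq\chi(V)$ form a nonempty open set. Fix payoffs in this set, and take $(x,y)$ from Corollary~\ref{cor:core}.

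Consider the following profile. Type $t$ sends $m$ with probability $x_{tm}/|M(t)|$. Type $(s,k)$ of player 2 replies $(s,k)$. Type $s$ replies $(s,1)$ with probability $y_m(s)$, and $(s,0)$ otherwise. After the reply $(s,k)$, type $t$ plays $a(t,s,k)$.

The following three comparisons hold at the base payoffs with margins bounded away from zero, and so they hold nearby.
\begin{itemize}
\item After any message and the reply $(s,k)$, player 1 gives probability at least $\frac12$ to type $(s,k)$ and the rest to type $s$. Since $|W|\leq4$, the action $a(t,s,k)$ is strictly optimal.
\item After $m$, the anchor $\hat m$ has probability bounded away from zero, and she plays whichever reply she hears. So type $(s,1)$ gets a positive payoff from replying $(s,1)$, and zero from any other reply. Type $(s,0)$ gets $1$ from replying $(s,0)$, and strictly less from any other reply.
\item Type $s$ gets at least $6$ from replying $(s,0)$ or $(s,1)$, and zero from any other reply.
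\end{itemize}

Two comparisons remain. After $m$, type $s$'s gain from $(s,1)$ over $(s,0)$ is a positive multiple of $\sum_tx_{tm}V(t,s)$. Type $t$'s payoff from $m$ is $\frac1{24}\sum_sU(t,s)y_m(s)$ plus a term that does not depend on $m$. By Corollary~\ref{cor:core}, both players choose optimally, so the profile is an equilibrium. The probability that the types are $(\sR_1,\alpha)$ and the action is $(\alpha,1)$ is a fixed positive multiple of $\Lambda(x)$. It takes a continuum of values.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:support}}]
The sender has the thirteen types, one action, and message set $M$. The receiver has type set $S$ and actions $\{0,1\}$. Let $p(t,s)$ be zero at null pairs and proportional to $|M(t)|$ elsewhere. At non-null pairs, let $U(t,s)$ and $V(t,s)$ be the sender's and the receiver's gains from action 1 over action 0. Set both arrays to zero at null pairs.

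The payoffs for which $U$ and $V$ are close to $W$ and $\chi(U)\neq\chi(V)$ form a nonempty open set. Take $(x,y)$ from Corollary~\ref{cor:core}. Let $t$ send $m$ with probability $x_{tm}/|M(t)|$, and let $s$ answer $m$ with action 1 with probability $y_m(s)$. Conditions (a) and (b) of the corollary are exactly the equilibrium conditions. The probability of $(\sR_1,\alpha,1)$ is a fixed positive multiple of $\Lambda(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:weak}}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:weak}(i)}]
Let $u_\omega$ and $v_\omega$ be the sender's and the receiver's gains from action 1 over action 0. Generically $u_\omega\neq0$ for all $\omega$. In an equilibrium, let $y_m(s)$ be the probability of action 1 after $(m,s)$, and let $q_\omega$ be its probability in state $\omega$. The vector $q$ determines the outcome. The sender's indifference gives $F_\omega\cdot y_m=q_\omega$ whenever $m$ is sent in state $\omega$.

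The \emph{shape} of a used message $m$ is the triple $(\Omega',S^0,S^1)$ consisting of the states in which it is sent, the signals at which $y_m=0$, and the signals at which $y_m=1$. For a set $\mathcal P$ of shapes, let $Q(\mathcal P)$ consist of all $q\in\real^\Omega$ with the following property: for each shape in $\mathcal P$ there is a real vector $y$, equal to $0$ on $S^0$ and $1$ on $S^1$, with $F_\omega\cdot y=q_\omega$ for $\omega\in\Omega'$. These finitely many sets are affine and do not depend on payoffs. An equilibrium whose set of shapes is $\mathcal P$ has $q\in Q(\mathcal P)$.

Suppose that $Q(\mathcal P)$ has two distinct points, and fix their difference $d$. Consider an equilibrium whose set of shapes is $\mathcal P$. For each used $m$, subtracting the two vectors $y$ associated with its shape gives a vector $\eta_m$. It is supported on the signals at which the receiver mixes after $m$, and $F_\omega\cdot\eta_m=d_\omega$ whenever $m$ is sent in state $\omega$. At each such signal,
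\[
\sum_\omega p(\omega)\Pr(m\mid\omega)F_\omega(s)v_\omega=0 .
\]
Multiplying by $\eta_m(s)$ and summing over $m$ and $s$ gives $\sum_\omega p(\omega)d_\omega v_\omega=0$. So if $v$ avoids finitely many hyperplanes, only sets $\mathcal P$ for which $Q(\mathcal P)$ is a single point can occur.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:weak}(ii)}]
The actions are $0,1,2$. In state $t$, let $u_t=(u_t^1,u_t^2)$ and $v_t=(v_t^1,v_t^2)$ be the sender's and the receiver's gains from actions 1 and 2 over action 0. Let $e_1,e_2$ be the unit vectors of $\real^2$. We use the sets $M$, $S$ and $S'$ of Section~\ref{app:lemmas}. Associate an action with each $s\in S$ by putting $c(\beta)=c(\gamma)=2$, and $c(s)=1$ otherwise.

\medskip\noindent\emph{The game.}
There are twenty states. The table gives their prior weights, their base payoffs, and vectors $G_t\in\real^S$.
\begin{center}
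\begin{tabular}{lcccc}
\toprule
state $t$ & weight $\bar\pi_t$ & $u_t$ & $v_t$ & $G_t$\\
\midrule
core type & $|M(t)|$ & $(-1,-1)$ & $(-1,-1)$ & $W(t,\cdot)$\\
$(m,k)\in M\times\{1,2\}$ & $1$ & $(-1,-1)$ & $-e_k$ & see below\\
$o_1$ & $27$ & $(-1,-2)$ & $e_1$ & $0$\\
$o_2$ & $27$ & $(-2,-1)$ & $e_2$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
Let $G_{(m,1)}(s_m)=1$, $G_{(m,2)}(s_m)=0$, and $G_{(m,k)}(s_{m'})=-4$ for $m'\neq m$. For $s\in S'$, let $G_{(m,k)}(s)=0$ if $m\neq0$ and $k=c(s)$, and $G_{(m,k)}(s)=-2$ otherwise.

The signal set is $S\cup\{*\}$. Put $\bar F(*)=\frac34$, $\bar F(s)=\frac1{32}$ for $s\in S$, and $G_t(*)=0$. For small $\eps>0$ define
\[
F^\eps_t(s)=\frac{\bar F(s)-\eps G_t(s)}{Z_t},\qquad Z_t=1-\eps\sum_{s\in S}G_t(s).
\]
For any $\delta>0$, this structure is $\delta$-weak when $\eps$ is small enough. The message set is $M\cup\{n_1,n_2\}$.

For arbitrary payoffs and $s\in S$, put
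\[
U(t,s)=-G_t(s)\,u_t^{c(s)},\qquad V(t,s)=-G_t(s)\,v_t^{c(s)}.
\]
On the core types these arrays are admissible, and at the base payoffs they equal $W$. Moreover $\chi(U)=u^1_{\sC_1}u^2_{\sC_2}/(u^2_{\sC_1}u^1_{\sC_2})$, and $\chi(V)$ is the same expression in $v$. Let $\mathcal O$ consist of the payoffs in a small neighborhood of the base payoffs with $\chi(U)\neq\chi(V)$. It is open and nonempty.

By the \emph{base point} we mean the base payoffs together with $\eps=0$, $x^\circ$ and $y^\circ$. Every inequality that we need below is strict at the base point and involves quantities that are continuous there. So one neighborhood serves for all sufficiently small $\eps>0$.

\medskip\noindent\emph{The sender's strategy.}
We specify the masses $x_{tm}=\bar\pi_t\Pr(m\mid t)/Z_t$. In state $(m,k)$ she sends $m$. For the core states, take $x$ and $y$ from Lemma~\ref{lem:core}, applied to $U$, $V$ and
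\[
\pi_t=\frac{\bar\pi_t}{Z_t},\qquad b_m(s)=\sum_{k=1,2}\frac{V((m,k),s)}{Z_{(m,k)}}\quad(m\neq0,\ s\in S').
\]
At the base point $b_m(s)=0$, since $G_{(m,k)}(s)=0$ for $k=c(s)$, and $v_{(m,k)}^{c(s)}=0$ for $k\neq c(s)$.

Next, for each $m\in M$ choose $x_{o_1,m}$ and $x_{o_2,m}$ so that
\begin{equation}\label{eq:balance}
\sum_tx_{tm}v_t=0 ,
\end{equation}
where the sum is over all twenty states. This is possible because $v_{o_1}$ and $v_{o_2}$ are linearly independent. At the base point $x_{o_k,m}=5$ for $m\neq0$ and $x_{o_k,0}=6$, for a total of $26<27$. State $o_k$ puts its remaining positive mass on $n_k$.

\medskip\noindent\emph{The receiver's strategy.}
After $n_k$ he plays $k$. After $m\in M$ and $s\in S$ he plays $c(s)$ with probability $y_m(s)$, and $0$ otherwise. Let $q\in\real^2$ solve
\[
u_{o_k}\cdot q=u_{o_k}^k\qquad(k=1,2).
\]
At the base point the system is nonsingular and $q=(\frac13,\frac13)$. After $m\in M$ and the signal $*$, he mixes so that the $\bar F$-average of his mixed actions after $m$ is $(1-q^1-q^2,q^1,q^2)$. This is feasible because each of these three numbers exceeds $\bar F(S)=\frac14$.

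\medskip\noindent\emph{The sender's incentives.}
In state $t$, message $n_k$ yields $u_t^k$, and message $m\in M$ yields
\[
\frac1{Z_t}\Big(u_t\cdot q+\eps\sum_{s\in S}U(t,s)y_m(s)\Big).
\]
In state $o_k$ she is thus indifferent among $n_k$ and all messages in $M$. At the base point these yield $-1$, and the remaining message yields $-2$.

In every other state, at the base point the messages in $M$ yield $-\frac23$, while $n_1$ and $n_2$ yield $-1$. Within $M$, for every $\eps>0$, she ranks messages by $\sum_sU(t,s)y_m(s)$. Her choices in the core states are therefore optimal by Lemma~\ref{lem:core}(a). In state $(m,k)$, the value of this sum at the base point is at least $-1$ for message $m$, and at most $-4$ for the other messages.

\medskip\noindent\emph{The receiver's incentives.}
Message $n_k$ reveals the state $o_k$, in which action $k$ is strictly optimal. After $m\in M$ and signal $s$, his vector of gains from actions 1 and 2 is a positive multiple of
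\[
\sum_tx_{tm}\big(\bar F(s)-\eps G_t(s)\big)v_t=\eps\,h_m(s),\qquad\text{where }h_m(s)=-\sum_tx_{tm}G_t(s)v_t ,
\]
by \eqref{eq:balance}. Since $h_m(*)=0$, every action is optimal after $*$. For $s\in S$, at the base point $h_m^k(s)=w_m(s)+G_{(m,k)}(s)$. We use \eqref{eq:w} in three cases.
\begin{itemize}
\item Let $m\neq0$ and $s\in S'$. Then $h_m^{c(s)}(s)=0$ exactly, by \eqref{eq:rec}, and the other coordinate is $-2$ at the base point. Mixing between $0$ and $c(s)$ is optimal.
\item Let $s=s_m$. At the base point $h_m^1(s)\geq\frac12$ and $h_m^2(s)\leq0$. Action 1 is strictly optimal.
\item In all other cases both coordinates are at most $-1$ at the base point. Action 0 is strictly optimal.
\end{itemize}

So every $x$ on the segment of Lemma~\ref{lem:core} gives an equilibrium. We have $G_{\sR_1}(\alpha)=1$, and $G_{\sR_1}(s_m)=0$ for $m\in M(\sR_1)$. The probability of action 1 in state $\sR_1$ is therefore
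\[
\frac{q^1}{Z_{\sR_1}}-\frac{\eps}{\bar\pi_{\sR_1}}\,\Lambda(x).
\]
By Lemma~\ref{lem:core}(c), it takes a continuum of values.
\end{proof}

\end{document}
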